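# Ultrastable multi-component glasses with a proven, unbounded equilibration speedup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct three-dimensional multi-component glass-formers with finite-range embedded-atom interactions. However slow their physical dynamics, an equilibrium configuration costs one equilibration of the Kob-Andersen liquid, whose positional statistics they share exactly. For a four-component alloy with embedding energy $J$, we prove that the bond-breaking time exceeds $10^{-3}e^{J/T}$ Monte Carlo sweeps, uniformly in system size. The equilibration speedup is therefore unbounded. It exceeds $10^{21}$ at $J=70T$, against an extrapolated $10^7$ for doped metallic glass models. We extend the exponential bound to smooth potentials under molecular dynamics and, at fixed size and in the absence of large voids, to the self-intermediate scattering function. For a high-entropy version, we prove that cooling with any schedule, with or without swaps, fails to reach equilibrium in $10^{30}$ sweeps.

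---

A liquid at its laboratory glass transition relaxes about $10^{12}$ times more slowly than at the onset of glassy dynamics [1]. Direct simulations cover only a small part of this range. Studying well-annealed glasses numerically thus requires models whose equilibrium states can be produced much faster than they relax.

Swap Monte Carlo (MC) achieves this for polydisperse spheres, with estimated gains of about ten decades in three dimensions [2] and forty in two [3]. Parmar, Ozawa and Berthier [4] extended it to metallic glass models by doping the Kob-Andersen (KA) mixture [5] with intermediate species. They estimated a speedup of $2\times10^7$, and the dopants were later used to anneal the undoped mixture [6]. All these gains rest on extrapolated relaxation times, and swap dynamics itself eventually arrests.

Other methods, reviewed in Ref. [7], modify the system more strongly. Pinning preserves equilibrium but breaks translation invariance [8]. Bonding neighbours adds permanent constraints and preserves equilibrium only approximately [9,10]. Soft pseudo-neighbour bonds also stabilise the KA mixture, but they start in excess of their equilibrium number [11]. Exact equilibrium states can be planted in mean-field [12] and lattice [13] models. A thin barrier in the pair potential lengthens bond lifetimes at will [14], but it does not lower the energy, and an MC step can jump over it.

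Here we give each KA particle a species label that specifies its preferred environment. We design the energy so that the sum over labels does not depend on the positions. The labels can then be drawn last, at negligible cost, while the dynamics at fixed labels is provably slow. The sampling step is the known planting, or Nishimori, identity [10,15]. Optimising particle attributes and then freezing them [16], and defining species by their coordination [17], are also earlier ideas. What is new, to our knowledge, is this class of bulk alloys and the lower bounds on their relaxation and cooling times. The work is analytical, and we report no simulations.

*Models—* We start from the 80:20 KA mixture, with energy $U(x)$ and Boltzmann distribution $\mu(x)\propto e^{-U(x)/T}$. Its $N$ particles, of which $N_A$ are of type A, fill a periodic cube of side $L$ at density $N/L^3=1.2$. We use the usual Lennard-Jones units. Particle $i$ carries an additional label $\omega_i$, and the energy has the embedded-atom form commonly used for metals [18]:

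$$
H=U(x)+\sum_i\Phi(\xi_i),\qquad \xi_i=\rho_i(x)-\omega_i,\qquad \rho_i=\sum_{j\ne i}c_j f(r_{ij}).\tag{1}
$$

The function $f$ vanishes beyond a range $R$, and we take $L\ge 2R+2$. We divide $[0,R]$ into $n$ shells of width $w=R/n$, with radii $R_a=aw$, and consider two families.

In the discrete family, KA$_D$, densities and labels are integers modulo a prime $M>n$, and

$$
f(r)=\lceil n(1-r/R)\rceil\ \ (r<R),\qquad \Phi(0)=0,\qquad \Phi(\xi\ne0)=J.\tag{2}
$$

We call particle $i$ *matched* if $\xi_i=0$. The weights $c_j$ are either all equal to 1, which gives $2M$ components, or independent and uniform in $\{1,\dots,M-1\}$, which we call the high-entropy version. The simplest member has $n=1$, $M=2$ and $R=1.4$. It is a four-component alloy in which each A or B particle prefers either an even or an odd number of neighbours.

In the smooth family, KA$_S$, we set $c_j=1$, and $f$, $\rho_i$, $\omega_i$ have $n$ real components. The component $f^a$ decreases smoothly from 1 for $r\le R_{a-1}$ to 0 for $r\ge R_a$, and

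$$
\Phi(\xi)=\tfrac12J|\xi|^2.\tag{3}
$$

The label is then a list of preferred coordination numbers.

Both families are translation invariant, with isotropic interactions of finite range. They contain no pinned particles and no permanent bonds.

*Sampling algorithm—* Let $\zeta$ be the sum, or integral, of $e^{-\Phi(\xi)/T}$ over $\xi$. It equals $1+(M-1)e^{-J/T}$ for KA$_D$ and $(2\pi T/J)^{n/2}$ for KA$_S$. A sample is produced in three steps.

1. Draw $x$ from the KA distribution $\mu$, and draw the weights $c_j$ independently.
2. Draw independent variables $\xi_i$ with law $e^{-\Phi(\xi)/T}/\zeta$.
3. Set $\omega_i=\rho_i(x)-\xi_i$.

Given the weights, the joint law of the output is

$$
\Pi(x,\omega)=\mu(x)\prod_i\frac{e^{-\Phi(\rho_i(x)-\omega_i)/T}}{\zeta}\ \propto\ e^{-H(x,\omega)/T}.\tag{4}
$$

This is the semi-grand ensemble of the alloy with equal chemical potentials for all labels. Conditioning on the labels shows that $x$ is an exact canonical equilibrium configuration of the alloy with that composition. Steps 2 and 3 take a single pass over the neighbour lists. Any error in sampling $\mu$ passes to $\Pi$ without amplification in total variation.

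From now on the labels are fixed, and $\langle\cdot\rangle$ averages over samples and trajectories. The physical dynamics is Metropolis MC with single-particle displacements in a cube of side 0.15, as in Ref. [4]. Steps are thus no longer than $\ell=0.13$, and time is counted in sweeps of $N$ attempts. For KA$_S$ we also allow Newtonian dynamics with Maxwellian initial velocities.

Both dynamics preserve $\Pi$. Hence, *at any given time, the positions have law $\mu$, and the $\xi_i$ are independent of the positions and of each other.* In KA$_D$, a particle is unmatched with probability

$$
\varepsilon=\frac{(M-1)e^{-J/T}}{1+(M-1)e^{-J/T}}\le(M-1)e^{-J/T}.\tag{5}
$$

*Glass-forming ability—* Every static observable of the A and B positions has its KA distribution, at all times and for all $J$. This includes any measure of crystallinity or A–B demixing. The semi-grand free energy differs from the KA one by $-NT\ln\zeta$, so no phase transition is added.

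At this density the KA mixture melts at $T_m\simeq1.03$ [19]. For $T>T_m$, the amorphous state of the alloy is therefore its true equilibrium state, however slowly it relaxes. The doped models of Ref. [4] were only observed not to crystallise during finite runs.

*Equilibration speed-up—* We first measure relaxation with the bond-breaking function [20,21],

$$
C_B(t)=\frac{\langle\#\{i<j:\ r_{ij}(0)<b,\ r_{ij}(t)<b'\}\rangle}{\langle\#\{i<j:\ r_{ij}(0)<b\}\rangle},\tag{6}
$$

where $1.4\le b\le b'\le R$ are shell radii. The time $\tau_B$ is the first time at which $C_B\le1/e$.

In KA$_D$, when a moving particle breaks a bond, the density at its former partner changes. That partner must be unmatched either before or after the move, which is rare. Counting such events, as done in the Supplementary Material (SM), gives our main result:

$$
C_B(t)\ge1-360\,\varepsilon t,\qquad \tau_B\ge\frac{10^{-3}}{M-1}\,e^{J/T}.\tag{7}
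$$

It holds for all $N$, $T$ and $J$, with no assumption about the KA liquid.

The cost of a sample does not depend on $J$, so the speedup grows without limit. To quote numbers, we allow $10^6$ sweeps to equilibrate the KA liquid just above $T_m$. This is more than 300 times its relaxation time at the lower temperature $T=0.7$, namely $\tau_o\approx3\times10^3$ [4]. It is the only empirical input to our entries in Table I. The four-component alloy passes the laboratory threshold of $10^{12}\tau_o$ by $J=43T$.

**Table I.** Lower bounds from Eq. (7), with the speedup defined as $\tau_B/10^6$. The first row is the estimate of Ref. [4], based on an extrapolated $\tau_\alpha$.

| Model | $J/T$ | $\tau_B$ (sweeps) | Speedup |
|---|---|---|---|
| KA with 20% dopants | – | – | $\approx2\times10^{7}$ |
| Four components | 50 | $>5\times10^{18}$ | $>5\times10^{12}$ |
| Four components | 70 | $>2\times10^{27}$ | $>2\times10^{21}$ |
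| Four components | 120 | $>10^{49}$ | $>10^{43}$ |
| High-entropy, $M=2^{127}-1$ | 165 | $>2\times10^{30}$ | $>2\times10^{24}$ |

The slowdown does not rely on discontinuous potentials. Let $z$ be the number of neighbours of a random particle within $b$, and $h$ the number between $b$ and $b'$. For KA$_S$, choose the shells fine enough that $b'-b=2mw$ with an integer $m\ge4\langle zh\rangle/\langle z\rangle$. Under either MC or Newtonian dynamics,

$$
\tau_B\ge\frac1\Lambda\left(\frac{\langle z\rangle^2}{36\langle z^2\rangle}\,e^{J/100T}-n\right).\tag{8}
$$

The rate $\Lambda$ is given in SM. Like the moments of $z$ and $h$, it is a local equilibrium average in the KA liquid and does not depend on $J$.

*Rigidity—* Reference [4] defines the relaxation time $\tau_\alpha$ by the decay to $1/e$ of

$$
F_s(q,t)=\Big\langle \frac1N\sum_i\cos(\mathbf q\cdot\mathbf u_i)\Big\rangle .
$$

We measure the displacements $\mathbf u_i$ relative to the centre of mass. Long-lived bonds alone do not bound $\tau_\alpha$, because a loosely bonded network could still deform.

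Let $p_v$ be the probability that a KA configuration contains an empty ball of diameter $R$. We prove in SM that, for any $N$, $T$, $R$, $q$ and $\eta>0$, there is an $n_0$ independent of $J$ and $M$ such that, for $n\ge n_0$,

$$
F_s(q,t)\ge1-\eta-2p_v-2P_t,\qquad
P_t=\begin{cases}N(Nt+1)\,\varepsilon&\text{for KA}_D,\\ N(n+\Lambda t)\,e^{-J/100T}&\text{for KA}_S.\end{cases}\tag{9}
$$

If $p_v\le1/4$, taking $\eta=1/20$ shows that $F_s>1/e$ as long as $P_t\le1/25$. Then $\tau_\alpha$ also grows at least exponentially with $J/T$. For KA$_D$,

$$
\tau_\alpha\ge(25N^2\varepsilon)^{-1}-1 .
$$

We do not prove the condition on $p_v$, which concerns only the KA liquid. For $R=2.5$, it requires that three configurations in four have no empty ball of a size that holds about ten particles on average. This can be checked on each sample.

*Cooling rate—* A long relaxation time does not by itself imply that a state is hard to reach by cooling. For the high-entropy version of KA$_D$, we can prove this as well.

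Consider samples in which every particle has between $z_0$ and $N_A-1-z_0$ neighbours of type A within $R$. Take any preparation protocol that starts independently of the sample, and learns about the weights and labels only from the energies of the configurations it tries. This covers Metropolis cooling with any schedule, swap MC and parallel tempering. After $Q$ trial configurations,

$$
\Pr(\text{any particle has ever been matched})\le NQ\left[\frac1{M-1}+\binom{N_A-1}{z_0}^{-1}\right].\tag{10}
$$

As an example, take $N=1000$, $R=2.5$, $n=5$, $M=2^{127}-1$ and $z_0=20$, about a third of the typical number of A neighbours. The bracket is below $6.2\times10^{-39}$. After $10^{30}$ sweeps, with probability above 99%, the embedding energy is still at its maximum, $NJ$. Our samples have mean embedding energy $NJ\varepsilon$, with $\varepsilon<10^{-33}$ at $J=165T$.

These equilibrium states therefore lie an extensive energy below what cooling can reach, unlike those of a thin-barrier model [14]. The comparison of cooling rates, which in Ref. [4] rests on an extrapolation, is here a proven inequality.

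*Perspectives—* These alloys combine exact equilibrium, the structure of a standard metallic glass model, and a speedup that is both proven and unbounded. The KA liquid can be replaced by another parent, including the doped mixtures equilibrated by swap MC, when a colder structure is wanted.

The results have limits. As in Ref. [4], the gain comes from designing the model, and we do not equilibrate the binary KA mixture at any lower temperature. Our embedding functions are strong and are not fitted to a real metal. The composition is an output of the algorithm and depends on $T$. The threshold $n_0$ is not explicit and may grow with $N$. Equation (10) needs very many species, and we make no such claim for the four-component alloy, where unmatched particles can diffuse and annihilate. The fragility and yielding of these glasses remain open, and KA$_S$ can be used to study them by ordinary molecular dynamics.

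# Supplementary Material

We prove Eqs. (7)–(10) in turn. Throughout, $\bar z(r)=N^{-1}\sum_{i\ne j}\Pr(r_{ij}<r)$ is the mean number of neighbours within $r$ in the KA liquid.

## Bond breaking in the discrete alloys

### Counting crossings

It suffices to take $b'=b$. In one MC step, call $(k,j)$ a *crossing* if particle $k$ moves and $r_{kj}$ passes from one side of $b$ to the other.

Since $b$ is a shell radius, $f(r_{kj})$ then changes by a nonzero integer of modulus at most $n<M$. No other term of $\rho_j$ changes. As $M$ is prime and $c_k\ne0$, the variable $\xi_j$ changes. Particle $j$ is therefore unmatched before or after the step.

Let $X$ be the mean number of crossings per step. Let $X_-$ and $X_+$ count those in which $j$ is unmatched before and after the step, respectively. Then $X\le X_-+X_+$. Detailed balance makes a stationary step symmetric under time reversal. Hence $X_+=X_-$, and the mean number of outward crossings is $X/2\le X_-$.

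A crossing requires $r_{kj}<b+\ell$ before the step. Each $k$ is chosen with probability $1/N$, and $\xi_j$ is independent of the positions, so

$$
X_-\le\frac1N\sum_{k\ne j}\Pr(r_{kj}<b+\ell,\ \xi_j\ne0)=\varepsilon\,\bar z(b+\ell).
$$

Every initial bond that is absent at time $t$ has made an outward crossing in one of the $Nt$ steps. The mean number of initial bonds is $N\bar z(b)/2$. Thus

$$
1-C_B(t)\le2\gamma\varepsilon t,\qquad\gamma=\bar z(b+\ell)/\bar z(b).\tag{S1}
$$

### A geometric bound on $\gamma$

Fix any configuration, and let $z(r)$ be its number of neighbours within $r$, averaged over particles. Surround each particle by a ball of diameter $b$ and volume $v=\pi b^3/6$. Let $\nu(y)$ be the number of balls covering the point $y$.

Two balls overlap only if $r_{ij}<b$, and the overlap is at most $v$. Together with the Cauchy-Schwarz inequality, this gives

$$
\frac{(Nv)^2}{L^3}\le\int\nu^2\le vN[1+z(b)].\tag{S2}
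$$

For $b\ge1.4$, it follows that $z(b)\ge1.2v-1>0.72$.

If $r_{ij}<r$, any two points of the corresponding balls are closer than $r+b$. Using $\nu(y)\nu(y')\le[\nu(y)^2+\nu(y')^2]/2$, we get

$$
v^2N[1+z(r)]\le\iint_{|y-y'|<r+b}\nu(y)\nu(y')\le\frac{4\pi}3(r+b)^3\int\nu^2 .
$$

With Eq. (S2) and $r=b+\ell$, this becomes

$$
1+z(b+\ell)\le8(2+\ell/b)^3[1+z(b)]\le73.4\,[1+z(b)].
$$

Averaging over configurations gives $\gamma\le73.4\,(1+1/0.72)<180$. Equation (7) follows from Eqs. (5) and (S1), because $(1-1/e)/360>10^{-3}$.

## Bond breaking in the smooth alloys

Call particle $i$ *calm* if $|\xi_i^a(s)|<1/6$ for all $a$ and all $s\le t$. Each $\rho_i^a$ then varies by less than $1/3$ between any two such times.

### Empty shells cannot be crossed

Suppose that at time 0 no particle lies at a distance between $R_{a-1}$ and $R_{a+1}$ from $i$, where $1\le a<n$. We show that *if $i$ and $j$ are calm, $r_{ij}$ does not cross $R_a$.*

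The function $\psi=f^{a+1}-f^a$ is nonnegative, vanishes outside this double shell, and equals 1 at $R_a$. The sum $\sum_k\psi(r_{ik})=\rho_i^{a+1}-\rho_i^a$ starts at 0, so it stays below $2/3$. In particular $\psi(r_{ij})<2/3$ at all times, which excludes a continuous crossing.

Now suppose that an MC step takes $r_{ij}$ between $r<R_a$ and $r'>R_a$, in either direction. Then $f^a(r)=1-\psi(r)>1/3$ and $f^a(r')=0$. One of the two particles did not move, and its $\rho^a$ changes only through this pair. That change exceeds $1/3$, which is impossible for a calm particle.

### Probability of staying calm

Each $\xi_i^a$ is Gaussian with variance $T/J$, so $\Pr(|\xi_i^a|\ge s)\le e^{-Js^2/2T}$. Let $p(t)$ be the mean fraction of particles that are not calm.

In MC dynamics, an update of any given particle $k$ preserves $\Pi$. The state after a step is therefore independent of $k$. The step can change $\xi_i$ only if $k=i$, or if $r_{ik}<R+\ell$ afterwards. A union bound over time 0, the $Nt$ steps and the $n$ components gives

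$$
p(t)\le n\,e^{-J/72T}\{1+t[1+\bar z(R+\ell)]\}.
$$

In Newtonian dynamics, let $g(\xi)$ rise linearly in $|\xi|$ from 0 at $1/7$ to 1 at $1/6$, and be constant elsewhere. Its slope is at most 42. If $|\xi_i^a|$ reaches $1/6$, then

$$
1\le g(\xi_i^a(0))+42\int_0^t\mathbf 1\{|\xi_i^a|>1/7\}\,|\dot\rho_i^a|\,ds .
$$

At each time, $\dot\rho_i^a$ depends only on positions and velocities, and is thus independent of $\xi_i^a$. Averaging gives

$$
p(t)\le n\,e^{-J/98T}(1+42\lambda t),\qquad\lambda=\max_a\frac1N\sum_i\langle|\dot\rho_i^a|\rangle .
$$

In both cases,

$$
p(t)\le(n+\Lambda t)\,e^{-J/100T},\tag{S3}
$$

with $\Lambda=n[1+\bar z(R+\ell)]$ for MC and $\Lambda=42n\lambda$ for Newtonian dynamics.

### Conclusion

The interval $[b,b']$ consists of $m$ double shells. If particle $i$ initially has $h_i<m$ neighbours in it, one of these shells is empty. A bond $(i,j)$ can therefore be lost only if $h_i\ge m$, or if $i$ or $j$ is not calm.

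We sum over ordered pairs and apply the Markov and Cauchy-Schwarz inequalities:

$$
1-C_B(t)\le\frac{\langle zh\rangle}{m\langle z\rangle}+\frac{2\sqrt{\langle z^2\rangle\,p(t)}}{\langle z\rangle}.
$$

The first term is at most $1/4$. The second is at most $1/3$ as long as $p(t)\le\langle z\rangle^2/(36\langle z^2\rangle)$. Since $7/12<1-1/e$, Eq. (S3) gives Eq. (8).

## Self-intermediate scattering function

### Rigidity of configurations without voids

Let $x$ contain no empty ball of diameter $R$. Almost surely, its periodic Delaunay tetrahedra are nondegenerate and all their edges are shorter than $R$. Write $\|u\|=\max_i|\mathbf u_i|$ for displacements of zero mean. We prove the following statement.

*For every $\delta>0$ there is $w_0(x)>0$ with this property. Any trajectory from $x$, continuous or made of MC steps, that keeps each Delaunay edge of $x$ within $w_0$ of its initial length satisfies $\|u\|\le\delta$.*

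Consider first a displacement that preserves all edge lengths to first order. It acts on each tetrahedron as an infinitesimal rigid motion. Tetrahedra sharing a face have the same motion, so there is a single global one. Periodicity excludes a rotation, and the zero mean excludes a translation. The linearised map from $u$ to the edge lengths is therefore injective.

After reducing $\delta$ if necessary, there is then $\kappa>0$ such that

$$
\max_{\rm edges}|\Delta r_{ij}|\ge\kappa\|u\|\qquad\text{whenever }\|u\|\le\delta.\tag{S4}
$$

If $w_0<\kappa\delta/2$, a continuous trajectory cannot reach $\|u\|=\delta$.

For MC steps, note that each particle lies inside the convex hull of its Delaunay neighbours. Four of them are thus non-coplanar, and they remain so for $\|u\|\le\delta$ if $\delta$ is small. Distances to four non-coplanar points determine a position uniquely. By compactness, there is $\kappa'>0$ such that, whenever $\|u\|\le\delta/2$, a step of length between $\delta/2$ and $\ell$ changes some edge by at least $\kappa'$.

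Take $w_0<\min(\kappa\delta/2,\kappa'/2)$, so that such steps cannot occur. A step from $\|u\|\le\delta/2$ then leads to $\|u\|\le\delta$, and Eq. (S4) improves this to $\|u\|<\delta/2$. Induction on the steps completes the proof.

### Confinement of the edges

In KA$_D$, a pair can change shell only if some particle is unmatched before or after the step. The probability that any particle is unmatched at any of the $Nt+1$ instants is at most $P_t$. Otherwise, every Delaunay edge changes by less than $w$.

In KA$_S$, all initial pair distances are almost surely distinct. For $n$ large enough, depending on $x$, every Delaunay edge $(i,j)$ satisfies $3w<r_{ij}<R-3w$, and no other distance from $i$ lies within $3w$ of $r_{ij}$. The shell containing $r_{ij}$ then has an empty double shell on each side. If all particles are calm, neither can be crossed, and the edge changes by less than $2w$. By Eq. (S3), the probability that some particle is not calm is at most $P_t$.

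### Conclusion

Choose $\delta$ with $q^2\delta^2\le\eta$. Each configuration without voids, outside a set of probability zero, satisfies both the shell conditions above and $2w\le w_0(x)$ for all large $n$. These requirements involve only $x$. We can thus choose $n_0$, independent of $J$ and $M$, such that for $n\ge n_0$ the probability of having no void but failing them is at most $\eta/4$.

Outside an event of probability at most $p_v+\eta/4+P_t$, we then have $\|u\|\le\delta$, and so $\cos(\mathbf q\cdot\mathbf u_i)\ge1-\eta/2$ for all $i$. Bounding the cosine by $-1$ on that event gives Eq. (9).

## Cooling protocols

We use the standard argument for black-box search. Let $x$ be the sample, conditioned on the stated bounds on its coordination numbers. Its law remains invariant under permutations of the A particles. The $c_j$ and $\xi_i$ remain independent of $x$.

Fix the initial state and the random numbers of the protocol. Run it fictitiously, reporting the embedding energy $NJ$ for every trial. This defines configurations $y_1,\dots,y_Q$ that do not depend on the sample. The true run tries the same configurations, up to and including the first that contains a matched particle. It therefore suffices to bound the probability that a given particle $i$ is matched in a fixed configuration $y$.

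This happens when

$$
\sum_{j\ne i}c_j\,[f(r_{ij}(y))-f(r_{ij}(x))]+\xi_i\equiv0\pmod M,\tag{S5}
$$

where $\xi_i$ is the variable drawn for the sample. There are two cases.

If one of the brackets is nonzero, it is invertible modulo $M$. Given all other variables, at most one value of the corresponding $c_j$ solves Eq. (S5). This case has probability at most $1/(M-1)$.

If all brackets vanish, particle $i$ has the same set of A neighbours in $x$ as in $y$. Given its size, this set is uniformly distributed in $x$, by permutation symmetry. Its size lies between $z_0$ and $N_A-1-z_0$, so there are at least $\binom{N_A-1}{z_0}$ equally likely sets. This case has probability at most $\binom{N_A-1}{z_0}^{-1}$.

Adding the two cases, and summing over the $N$ particles and $Q$ trials, gives Eq. (10). In the example of the main text, $1/(M-1)<5.9\times10^{-39}$ and $\binom{799}{20}>3.5\times10^{39}$. A run of $10^{30}$ sweeps has $NQ\simeq10^{36}$, so the probability is below $0.007$.
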